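\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newenvironment{proof}{\par\noindent Proof:\ }{\hfill$\Box$\par\medskip}

\newcommand{\DD}{{\mathcal D}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Ann}{{\rm Ann}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lra}{\longrightarrow}

\title{Explicit annihilators for the $\DD$-modules\\ of a hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.-} For every hyperplane arrangement $f=0$ we give explicit
generators of the annihilator of $1/f$: the Euler operator and one operator
for each line of the intersection lattice. With divided powers, the result
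holds over any field. Over $\C$ we also determine the annihilators of $f^s$
and of non-resonant products of powers of the linear forms. As applications
we obtain a duality formula and a comparison theorem in explicit form. No
freeness or tameness is assumed.

{\bf Math. Classification:} 14F10, 32S22, 32C38, 13N10.

\section{Introduction}

Let $\alpha_1,\dots,\alpha_d$ be nonzero linear forms spanning the dual of
$V=\C^n$, and put $f=\alpha_1\cdots\alpha_d$. Proportional forms are allowed.
We write $S=\C[x_1,\dots,x_n]$, $\DD$ for the Weyl algebra and
$E=\sum x_i\partial_i$. A {\em flat} is an intersection of some of the
hyperplanes $\alpha_i=0$, the space $V$ included. For a flat $X$, let $r_X$ be
its codimension, $f_X$ the product of the $\alpha_i$ that vanish on $X$, and
$$m_X=\deg f_X,\qquad g_X=f/f_X .$$
A {\em line} is a flat $L$ of dimension one, and $\partial_L$ is the derivative
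along a nonzero vector of $L$.

The function $g_L/f$ is constant along $L$, so the composite operator
$\partial_L\, g_L$ kills $1/f$. Our main result (Theorem \ref{main}) is that
these relations and homogeneity imply all the others:
\begin{equation}\label{formula}
\Ann_\DD(1/f)\;=\;\DD\,(E+d)+\sum_{L\ {\rm line}}\DD\;\partial_L\, g_L .
\end{equation}
The proof is elementary. It works, with divided powers, over any field and
over the coordinate ring of a family of arrangements with constant lattice.

We then allow exponents. Put $F^s=\prod\alpha_i^{s_i}$, and let $s_X$ be the
sum of the $s_i$ for which $\alpha_i$ vanishes on $X$. The operators in
(\ref{formula}) have evident analogues that kill $F^s$. We prove that an
operator $P$ kills $F^s$ if and only if $B(s)P$ lies in the left ideal they
generate, where
\begin{equation}\label{B}
B(s)=\prod_X\ \prod_{j=r_X}^{m_X-1}(s_X+j).
\end{equation}
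The same holds for $f^s$, and for non-resonant numerical exponents the
operators generate the annihilator itself (Theorem \ref{twisted}). A duality
formula (Theorem \ref{dual}) and a comparison theorem for an explicit finite
dimensional complex (Theorem \ref{compar}) come out of the same construction.

For a reduced plane curve, Castro-Jim\'enez and Ucha-Enr\'{\i}quez \cite{CU}
studied $M^{log}=\DD/I^{log}$ and $\widetilde M^{log}=\DD/\tI^{log}$. These
ideals are generated, respectively, by the derivations $\delta$ such that
$\delta(f)=af$ for some function $a$, and by the operators $\delta+a$. They
showed that the two modules are dual, and that $\tI^{log}=\Ann(1/f)$ exactly
for quasi-homogeneous curves. The duality extends, in derived form, to free
divisors \cite{CN}, but arrangements are in general not free.

Terao conjectured that $\Ann(1/f)$ is generated in order one for every
arrangement (see \cite{ACU}, \cite{W2}). This was proved for generic
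arrangements by Torrelli \cite{To} and for tame ones by Walther \cite{W2}.
Over $\C$ the general case follows from Bath's logarithmic comparison theorem
\cite{Ba} together with the work of Bath and Saito \cite{BS}, which also
treats twisted complexes and the extension by zero. So generation in order one
over $\C$ is not new. In that approach, however, the generators are all the
logarithmic derivations. They have to be found by computing syzygies, and the
lattice determines neither their degrees \cite{Zi} nor, in positive
characteristic, the freeness of the module they form \cite{Ts}. The point of
(\ref{formula}) is that this module is not needed. The problem of finding
explicit generators goes back to Walther \cite[Conjecture 5.7]{W1}; we make no
claim about the particular list proposed there. For $f^s$ some multiplier such
as (\ref{B}) is unavoidable, because $\Ann(f^s)$ need not be generated in
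order one \cite{W2}.

We use the cocircuit ideal of Dahmen and Micchelli \cite{DM}, and the theory
of partial fractions of Brion and Vergne, Szenes, and De Concini and Procesi
\cite{BV}, \cite{Sz}, \cite{DP}. Lemmas \ref{zono} and \ref{indep} belong to
those theories; we include proofs since we need them over a ring. The complex
of Section 3 is filtered by flats, as is Dupont's smaller complex \cite{Du}.
The induction by weights at the origin follows \cite{CNM} and \cite{Ba}, and
induced $\DD$-modules are used as in \cite{BS}.

\section{The annihilator of $1/f$ in any characteristic.}

In this section the $\alpha_i$ have coefficients in an integral domain $R$. We
assume that the $n\times n$ minors of their matrix are not all zero, and that
the nonzero ones are units. If $R$ is a field, this only says that the forms
span. Flats and linear independence are taken over the fraction field $K$, and
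$S=R[x_1,\dots,x_n]$.

For a set of indices $I$ put $\alpha_I=\prod_{i\in I}\alpha_i$. Suppose that
$I=\{i_1<\dots<i_r\}$ is independent and defines the flat $X$; we call $I$ a
{\em basis for} $X$. Put $y_k=\alpha_{i_k}$, and complete these forms to a
basis with $n-r$ further $\alpha_j$, denoted $z_1,\dots,z_{n-r}$. By our
assumption $(y,z)$ is a system of coordinates over $R$. Each $z$-axis is a line
contained in $X$, and the ring $R[y]$ depends only on $X$. We say that $I$ is
{\em unbroken} if, for every $k$, $i_k$ is the smallest $j$ such that
$\alpha_j$ lies in the span of $y_k,\dots,y_r$.

The {\em cocircuit ideal} $J_X\subset R[y]$ is generated by the $f_X/f_Y$,
where $Y$ runs over the flats strictly containing $X$. Put $Z_X=R[y]/J_X$.

\begin{lemma}\label{zono}
The graded ring $Z_X$ vanishes in degrees greater than $m_X-r_X$. In degree
$m_X-r_X$ it is spanned by the $f_X/\alpha_I$, with $I$ an unbroken basis for
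$X$.
\end{lemma}
\begin{proof}
Consider only the forms that vanish on $X$. We claim that $Z_X$ is spanned by
the $f_X/\alpha_T$, where $T$ is a set of indices whose forms define $X$. The
span of these elements contains $1$. Each $y_k$ is an $R$-linear combination
of the $\alpha_i$ with $i\in T$, so $y_kf_X/\alpha_T$ is a combination of the
$f_X/\alpha_{T\setminus i}$. If $T\setminus i$ defines a flat $Y\ne X$, then
$f_X/\alpha_{T\setminus i}$ is a multiple of $f_X/f_Y$. So the span is an
ideal, and the claim follows. Since $|T|\ge r_X$, the degrees are at most
$m_X-r_X$, with equality when $T$ is a basis.

If a basis $I$ is not unbroken, there is a relation $\alpha_j=\sum c_i\alpha_i$
with $j\notin I$, the sum being over some $i\in I$ with $i>j$ and $c_i\neq0$.
Then $f_X/\alpha_I=\sum c_i\,f_X/\alpha_{(I\setminus i)\cup j}$. The bases on
the right have a smaller sum of indices, and we conclude by induction.
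\end{proof}

\begin{lemma}\label{indep}
Let $I$ run over all unbroken sets, each with its coordinates $(y,z)$. The
fractions $z^ay_1^{-b_1-1}\cdots y_r^{-b_r-1}$, with all $a_l,b_k\geq0$, are
linearly independent over $R$.
\end{lemma}
\begin{proof}
Suppose that $\sum_{I'}\varphi_{I'}=0$, where $\varphi_{I'}\in S[1/\alpha_{I'}]$
is a combination of the fractions attached to $I'$. Choose $I$ of maximal size
$r$ with $\varphi_I\ne0$, let $X$ be its flat, and expand everything in
$K(z)((y_1))\cdots((y_r))$.

If $\alpha_j$ does not vanish on $X$, then $1/\alpha_j$ is a power series in
$y$. Otherwise, call {\em leading} the variable $y_k$ of least index that
occurs in $\alpha_j$. It is the only variable with negative exponents in the
expansion of $1/\alpha_j$.

Suppose that $\varphi_{I'}$ contains a monomial in which all $y_k$ have
negative exponents. Then each $y_k$ is leading in some $\alpha_j$ with
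$j\in I'$. As $|I'|\le r$, this is a bijection between $I'$ and the variables,
and $I'=\{j_1<\dots<j_r\}$ is a basis for $X$. Both sets are unbroken, so
$j_1=i_1$. The remaining forms of $I'$ have leading variables
$y_2,\dots,y_r$, so they have the same span as these. Hence $j_2=i_2$, and so
on, and $I'=I$. Since all monomials of $\varphi_I$ are of the kind considered,
$\varphi_I=0$, a contradiction.
\end{proof}

Let $\DD=\bigoplus_b S\,\partial^{[b]}$ be the ring of $R$-linear differential
operators of $S$. It acts on $S[1/f]$. For a line $L$, with $v$ a generator of
$L\cap R^n$, define $\partial_L^{[j]}\in\DD$ and $E_t\in\DD[[t]]$ by
$$p(x+tv)=\sum_j t^j\,\partial_L^{[j]}p,\qquad p((1+t)x)=E_t\,p .$$
Thus $E_t=\prod_i\big(\sum_jt^jx_i^j\partial_i^{[j]}\big)$ in any linear
coordinates. We say that an element $e$ of a $\DD$-module {\em has degree}
$m\in\Z$ if $E_te=(1+t)^me$. We shall use three facts.
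\begin{itemize}
\item If $e$ has degree $m$, then $x_ie$ has degree $m+1$, because
$E_tx_i=(1+t)x_iE_t$.
\item If $e$ has two degrees $m>m'$, then $e=0$, because the polynomial
$(1+t)^{m-m'}-1$ is monic.
\item If $e$ is killed by $y_1,\dots,y_r$ and by all $\partial_{z_l}^{[j]}$
with $j\geq1$, then $e$ has degree $-r$. Indeed, the relation
$y\,\partial_y^{[j]}=\partial_y^{[j]}y-\partial_y^{[j-1]}$ gives
$y_k^j\partial_{y_k}^{[j]}e=(-1)^je$.
\end{itemize}

Let $\tI$ be the left ideal generated by the coefficients of $E_t-(1+t)^{-d}$
and by the operators $\partial_L^{[j]}g_L$, for all lines $L$ and all
$j\geq1$. It kills $1/f$. If $R$ contains ${\bf Q}$, then
$\partial_L^{[j]}=\partial_L^j/j!$ and $E_t=\sum t^j\binom Ej$, so $\tI$ is the
right hand side of (\ref{formula}).

\begin{thm}\label{main}
The morphism $\psi:\DD/\tI\lra S[1/f]$, $P\mapsto P(1/f)$, is an isomorphism.
In particular $\Ann_\DD(1/f)=\tI$.
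\end{thm}
\begin{proof}
Let $u$ be the class of $1$ in $M=\DD/\tI$. Put $u_X=g_Xu$ for a flat $X$, and
$u_I=(f/\alpha_I)u$ for an independent set $I$. The element $u_X$ has degree
$-m_X$. If $L\subset X$ is a line, then $g_X$ is $g_L$ times a product of forms
vanishing on $L$. These forms commute with $\partial_L^{[j]}$, so
\begin{equation}\label{inv}
\partial_L^{[j]}u_X=0\qquad(L\subset X,\ j\geq1).
\end{equation}
Let $M_r=\sum_{r_X\le r}\DD u_X$. Then $M_{-1}=0$ and $M_n=M$.

Fix a flat $X$ of codimension $r$, with coordinates $(y,z)$. Since
$(f_X/f_Y)u_X=u_Y$, we have $J_Xu_X\subset M_{r-1}$. Put
$$M'=M_{r-1}+\sum_I\DD u_I,$$
the sum being over the unbroken bases for $X$. We show that $pu_X\in M'$ for
every homogeneous $p\in R[y]$, by descending induction on $\deg p$. For
$\deg p\geq m_X-r$ this is Lemma \ref{zono}. If $\deg p<m_X-r$, the class of
$pu_X$ in $M/M'$ is killed by the $y_k$, by induction. It is also killed by the
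$\partial_{z_l}^{[j]}$, by (\ref{inv}). So it has degree $-r$. It has degree
$\deg p-m_X<-r$ as well, and therefore it is zero. Taking $p=1$ gives
$u_X\in M'$.

Hence $M_r/M_{r-1}$ is generated by the $u_I$ with $I$ unbroken of size $r$.
By Lemma \ref{zono} and (\ref{inv}), the class of $u_I$ is killed by the $y_k$
and the $\partial_{z_l}^{[j]}$, in the coordinates attached to $I$. It follows
that $M$ is spanned over $R$ by the elements $z^a\partial_y^{[b]}u_I$, with $I$
unbroken. Up to sign, $\psi$ maps them to the fractions of Lemma \ref{indep}.
So $\psi$ is injective.

Finally, apply the same argument to the list in which each form is repeated $q$
times. It shows that $1/f^q$ lies in the sum of the modules $\DD(1/\alpha_I)$,
with $I$ independent. These are contained in $\DD(1/f)$, so $\psi$ is
surjective.
\end{proof}

\begin{corollary}\label{family}
Let $R$ be the coordinate ring of a smooth connected affine complex variety
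$T$, with the above assumption on minors. Then the annihilator of $1/f$ in the
ring of all differential operators on $T\times\C^n$ is generated in order one.
\end{corollary}
\begin{proof}
For a vector field $\tau$ on $T$ and an independent set $I$ of size $n$, let
$\tau_I$ be the lift of $\tau$ that kills the $\alpha_i$ with $i\in I$. The
operator $\tau_I\,(f/\alpha_I)$ kills $1/f$. Divide the ring of differential
operators by the left ideal generated by these operators and those of
(\ref{formula}), and let $u$ be the class of $1$.

The proof of Theorem \ref{main} gives $\DD u=\sum_{|I|=n}\DD u_I$, where $\DD$
still denotes the $R$-linear operators. We have
$\tau u_I=(\tau-\tau_I)u_I\in\DD u_I$ and $[\tau,\DD]\subset\DD$. So $\DD u$ is
stable under every $\tau$, and it is the whole quotient. By Theorem \ref{main}
it maps injectively to $S[1/f]$.
\end{proof}

\noindent{\it Remark.-} Theorem \ref{main} also covers affine arrangements over
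a field whose linear parts span. For each vertex $p$, take the generators for
$1/f_p$, centered at $p$, and multiply them on the right by $g_p=f/f_p$. They
generate $\Ann(1/f)$ on the open set $g_p\ne0$. These sets cover the space,
because every flat contains a vertex.

\section{The modules $M_\lambda$ for arbitrary exponents.}

From now on the forms have complex coefficients and $\DD$ is the Weyl algebra.
Let $A$ be a commutative $\C$-algebra, $\DD_A=A\otimes\DD$, $S_A=A\otimes S$
and $\lambda\in A^d$. We put $\mu_i=\lambda_i+1$. The sums $\lambda_X$ and
$\mu_X=\lambda_X+m_X$ are defined like $s_X$, and $|\lambda|$, $|\mu|$ are the
sums over all indices. For $v\in V$ let
$$g_v=\prod_{\alpha_i(v)\neq0}\alpha_i,\qquad
\theta_v=g_v\Big(\partial_v-\sum_i\lambda_i\frac{\alpha_i(v)}{\alpha_i}\Big)
\in\DD_A ,$$
and define
$$N_\lambda=\DD_A\Big/\sum_v\DD_A\theta_v,\qquad
\tI_\lambda=\DD_A(E-|\lambda|)+\sum_v\DD_A\theta_v,\qquad
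M_\lambda=\DD_A/\tI_\lambda .$$
One nonzero vector $v$ on each line is enough here. Indeed, the smallest flat
$X$ containing a given $v$ is spanned by lines $L$, and each such $g_L$ divides
$g_X=g_v$. For $\lambda=(-1,\dots,-1)$ we recover the ideal $\tI$.

Since the $\theta_v$ are homogeneous, right multiplication by $E-|\lambda|$
defines an endomorphism $\ep$ of $N_\lambda$. Its cokernel is $M_\lambda$. The
class of $1$ is sent to $F^\lambda=\prod\alpha_i^{\lambda_i}$ by the
localization morphism
$$\psi:N_\lambda\lra N_\lambda[1/f]=S_A[1/f]F^\lambda,$$
and $\ep$ vanishes on the target. We shall resolve $N_\lambda$, and then obtain
$M_\lambda$ from the eigenvalues of $\ep$.

Let $\Omega^\bullet$ be the algebra of polynomial forms on $V$, graded by
$\deg x_i=\deg dx_i=1$. For a flat $X$ with coordinates $(y,z)$, put
$\eta_X=dy_1\wedge\dots\wedge dy_r/f_X$. This form is well defined up to a
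scalar. Let
$$\Gamma^\bullet=\sum_X\eta_X\wedge\Omega^\bullet\subset\Omega^\bullet[1/f],
\qquad W_r=\sum_{r_X\le r}\eta_X\wedge\Omega^\bullet .$$
Each $\eta_X$ is closed. The form $(d\alpha_i/\alpha_i)\wedge\eta_X$ is zero if
$\alpha_i$ vanishes on $X$. Otherwise it is a polynomial multiple of
$\eta_{X'}$, where $X'=X\cap\{\alpha_i=0\}$. So $A\otimes\Gamma^\bullet$ is a
complex for
$$\nabla=d+\sum_i\mu_i\frac{d\alpha_i}{\alpha_i}\wedge .$$

\begin{proposition}\label{graded}
Let $\Omega_X^\bullet$ be the algebra of polynomial forms in the variables $z$.
Then
$$W_r/W_{r-1}\;\simeq\;\bigoplus_{r_X=r}\eta_X\wedge
\big(Z_X\otimes\Omega_X^\bullet\big).$$
\end{proposition}
\begin{proof}
For $Y\supsetneq X$ we have $(f_X/f_Y)\eta_X\in\eta_Y\wedge\Omega^\bullet$. So
the right hand side maps onto the left hand side.

Suppose that $\sum\eta_X\wedge\varphi_X\in W_{r-1}$, with
$\varphi_X\in\C[y]\otimes\Omega_X^\bullet$, and fix $X$. Let $Y\neq X$ be a
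flat with $r_Y\leq r$. The forms that vanish on both $X$ and $Y$ define a flat
$Y'\supsetneq X$, and
$$g_X/f_Y\in (1/f_{Y'})\,S\subset(1/f_X)\,J_XS .$$
Multiplying the relation by $g_X$, we see that the coefficients of
$g_X\varphi_X$ lie in $J_XS$. By Lemma \ref{zono}, the module
$S/J_XS=Z_X\otimes\C[z]$ has a finite filtration with quotients $S/(y)$. On
these, $g_X$ is not a zero divisor. So the coefficients of $\varphi_X$ lie in
$J_XS$.
\end{proof}

Take new variables $\xi_1,\dots,\xi_n$ of degree $-1$, and put
$$C^\bullet=A\otimes\Gamma^\bullet[\xi],\qquad
{\bf d}=\nabla-\sum_i\xi_i\,dx_i\wedge .$$
Let $\partial_i\in\DD$ act on $C^p$ as $\xi_i$, and let $x_i\in\DD$ act as
$x_i-\partial/\partial\xi_i$. These operators commute with $\bf d$. So
$C^\bullet$ is a complex of graded left $\DD_A$-modules.

\begin{proposition}\label{resol}
We have $H^n(C^\bullet)=N_\lambda$ and $H^p(C^\bullet)=0$ for $p\ne n$. The
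module $N_\lambda$ is free over $A$, and it is holonomic if $A$ is a field.
\end{proposition}
\begin{proof}
Write $dx=dx_1\wedge\dots\wedge dx_n$. We have $\Gamma^n=S\,dx/f$, so $C^n$ is
the free $\DD_A$-module on $dx/f$. The $S$-module $\Gamma^{n-1}$ is generated
by the forms $g_v\,\iota_v(dx)/f$. For $q\in S$,
$${\bf d}\Big(qg_v\frac{\iota_v(dx)}f\Big)=
\Big(\partial_v(qg_v)+qg_v\sum_i\lambda_i\frac{\alpha_i(v)}{\alpha_i}
-\langle\xi,v\rangle\, qg_v\Big)\frac{dx}f=-\,q\,\theta_v\cdot\frac{dx}f .$$
Therefore $H^n(C^\bullet)=N_\lambda$.

Filter $C^p$ by the degree in $\xi$ minus $p$. This filtration is exhaustive
and bounded below. The graded complex is $A\otimes\Gamma^\bullet[\xi]$ with
differential $-\sum\xi_idx_i\wedge$. It does not depend on $\lambda$, and it is
filtered by the $W_r$. Write $\xi=(\xi_y,\xi_z)$ in the coordinates attached to
$X$. On the summand of Proposition \ref{graded} indexed by $X$ we obtain the
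Koszul complex of the variables $\xi_z$. Its only cohomology is
$A\otimes Z_X[z,\xi_y]$, in degree $n$.

So $\gr\, C^\bullet$ has cohomology only in degree $n$. Then the same holds for
$C^\bullet$, and $\gr\, N_\lambda=H^n(\gr\, C^\bullet)$. This module is a finite
extension of the modules $A\otimes Z_X[z,\xi_y]$. They are free over $A$, and
they have dimension $n$ when $A$ is a field.
\end{proof}

Let $w$ be the operator on $C^\bullet$ that multiplies a homogeneous element by
its degree. Then
\begin{equation}\label{eps}
E+n-w-|\mu|
\end{equation}
is a $\DD_A$-linear endomorphism of $C^\bullet$ which preserves degrees. It
sends $dx/f$ to $(E-|\lambda|)\,dx/f$. So it induces $\ep$ on $N_\lambda$, and
we denote it by $\ep$ too.

Now let $A=K$ be an algebraically closed field, and write $N=N_\lambda$. Being
holonomic, $N$ is the direct sum of finitely many generalized eigenspaces
$N^{(c)}$ of $\ep$. They are graded submodules. Let
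$\Delta=\DD_K/\sum\DD_Kx_i$. For a $\DD_K$-module $M$, denote by
$H_\bullet(x;M)$ and $H_\bullet(\partial;M)$ its Koszul homology with respect
to $x_1,\dots,x_n$ and to $\partial_1,\dots,\partial_n$. The holonomic dual of
$M$ is $M^\star$. We need the following facts, for $n\geq 1$; see \cite{HTT}
for Kashiwara's equivalence and for duality.
\begin{itemize}
\item[(i)] A holonomic module supported at the origin is a direct sum of copies
of $\Delta$. The homology $H_\bullet(x;\Delta)$ is $K$, in degree $n$, and
$H_\bullet(\partial;\Delta)$ is $K$, in degree $0$.

\item[(ii)] {\it Let $M$ be holonomic, with $H_\bullet(x;M)=0$. If
$M\to M[1/f]$ is an isomorphism outside the origin, it is an isomorphism.}
Indeed, its kernel and cokernel are sums of copies of $\Delta$. The kernel is
zero because $H_n(x;M)=0$. Next, $H_\bullet(x;M[1/f])=0$, since $\alpha_1$ acts
on it both as zero and invertibly. So the cokernel has no Koszul homology, and
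it is zero.

\item[(iii)] {\it If $M$ is graded and holonomic, and
$H_\bullet(\partial;M)=0$, then $H_\bullet(x;M^\star)=0$.} Indeed,
$H_{n-j}(x;M^\star)\simeq\Ext^j(\Delta,M^\star)\simeq\Ext^j(M,\Delta)$. Now
$\Delta$ is the graded dual of the right module $\DD_K/\sum\partial_i\DD_K$.
Using a graded free resolution of $M$, we find that $\Ext^j(M,\Delta)$ is the
graded dual of $H_j(\partial;M)$.

\item[(iv)] The open sets $U_X=\{g_X\ne0\}$, for $X\neq0$, cover the complement
of the origin. Let $N'$ be the module attached to the forms vanishing on $X$,
regarded as forms on $V/X$, with their exponents. {\it On $U_X$, the module $N$
is $N'\boxtimes{\mathcal O}_X$ tensored with a connection of rank one, and this
is compatible with $\ep$.} To see it, conjugate by the product of the
$\alpha_i^{\lambda_i}$ with $\alpha_i|_X\neq0$. This turns $E-|\lambda|$ into
$E-\lambda_X$. It turns $\theta_v$ into a unit times the corresponding operator
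for $f_X$, which is $\partial_v$ when $v\in X$.
\end{itemize}

\begin{proposition}\label{weights}
Let $n\geq1$ and $c\in K$.
\begin{itemize}
\item[{\rm(a)}] If $H_\bullet(x;N^{(c)})\neq0$, then $c+|\mu|$ is an integer
$\geq1$.
\item[{\rm(b)}] If $H_\bullet(\partial;N^{(c)})\neq0$, then $c+|\mu|$ is an
integer $\leq d-n$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) By Proposition \ref{resol}, $H_\bullet(x;N)$ has a finite $\ep$-stable
filtration whose quotients are subquotients of the $H_j(x;C^p)$. Consider the
Koszul complex of any $\DD_K$-module, with exterior generators $e_i$. Its
endomorphism given by $E+j$ in homological degree $j$ is homotopic to zero, by
means of $\sum e_i\wedge\partial_i$. So, by (\ref{eps}), $\ep+|\mu|$ acts on
$H_j(x;C^p)$ as $n-j-w$. It is therefore enough to show that all degrees $w$
occurring in $H_j(x;C^p)$ satisfy $w+j\le n-1$.

Let $G=S_K/(y_1,\dots,y_r)$, with its generator placed in degree $w_0$. On
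$G[\xi]$ the $y_k$ act as $-\partial/\partial\xi_{y_k}$, and the $z_l$ act as
$z_l-\partial/\partial\xi_{z_l}$. By the K\"unneth formula,
$H_\bullet(x;G[\xi])$ is $K[\xi_z]$, concentrated in homological degree $j=r$.
Hence $w+j\le w_0+r$ on it.

By Proposition \ref{graded} and Lemma \ref{zono}, $K\otimes\Gamma^p$ has a
finite graded filtration whose quotients are such modules $G$, with $r=r_X$ and
$$w_0\le(r-m_X)+(m_X-r)+(p-r)=p-r .$$
The three terms come from $\eta_X$, from $Z_X$ and from the $dz_l$. Thus
$w+j\le p$, which suffices for $p<n$. For $p=n$ we use instead that
$K\otimes\Gamma^n$ is itself a module $G$, with $r=0$ and $w_0=n-d\le n-1$.

(b) Each $C^p$ is free over $K[\xi]$, so
\begin{equation}\label{deRham}
H_j(\partial;N)=H^{n-j}(K\otimes\Gamma^\bullet,\nabla).
\end{equation}
The operator $E+n=\sum\partial_ix_i$ is zero modulo $\xi$. So $\ep+|\mu|$ acts
on (\ref{deRham}) as $-w$. At least $n-r_X$ of the forms do not vanish on $X$,
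whence $\deg\eta_X=r_X-m_X\geq n-d$. Therefore $-w\le d-n$ on $\Gamma^\bullet$.
\end{proof}

\begin{proposition}\label{zero}
{\rm(a)} If no $\mu_X$ is a positive integer, then $\psi$ induces an
isomorphism $N^{(0)}\simeq S_K[1/f]F^\lambda$.

{\rm(b)} If $\lambda_X$ is not an integer $\le-r_X$ for any flat $X\ne V$, then
$(N^{(0)})^\star\simeq S_K[1/f]F^{-\lambda}$.

In both cases $N^{(0)}\simeq M_\lambda$.
\end{proposition}
\begin{proof}
Let $M=N^{(0)}$ in case (a) and $M=(N^{(0)})^\star$ in case (b). Then $M[1/f]$
is the module on the right in the statement, and we must show that
$M\to M[1/f]$ is an isomorphism. We use induction on $n$, the case $n=0$ being
trivial.

The hypotheses pass to the forms vanishing on a given flat. So, by (iv), the
map is an isomorphism outside the origin. In case (a), Proposition
\ref{weights}(a) gives $H_\bullet(x;M)=0$. In case (b), $|\mu|=|\lambda|+d$ is
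not an integer $\le d-n$, and the same vanishing follows from Proposition
\ref{weights}(b) and (iii). We conclude by (ii).

The endomorphism of $M$ induced by $\ep$ vanishes on $M[1/f]=M$. So $\ep$ is
zero on $N^{(0)}$. It is invertible on the other $N^{(c)}$, and hence
$M_\lambda=N/\ep N\simeq N^{(0)}$.
\end{proof}

\begin{proposition}\label{minimal}
Put $\displaystyle\beta(t)=\prod_X\prod_{j=r_X}^{m_X-1}(t+\lambda_X+j)$. For
every $A$ and every $\lambda\in A^d$, we have $\ep\,\beta(\ep)=0$ on
$N_\lambda$.
\end{proposition}
\begin{proof}
By base change it is enough to treat $A=\C[s_1,\dots,s_d]$ and $\lambda=s$. As
$N_s$ is free over $A$, we may replace $A$ by an algebraically closed field
$K$ containing it. So assume that the $\lambda_i\in K$ are algebraically
independent over $\C$. We use induction on $n$; for $n=0$ we have $\ep=0$.

Let $\beta'$ be the product of the factors of $\beta$ with $X\neq0$. By (iv),
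the submodule $\ep\beta'(\ep)N$ is supported at the origin. Let $c$ be an
eigenvalue of $\ep$.

If $c+|\mu|\notin\Z$, then $H_n(x;N^{(c)})=0$ by Proposition \ref{weights}(a).
So $N^{(c)}$ has no nonzero submodule supported at the origin, and
$\ep\beta'(\ep)$ kills it.

If $c+|\mu|\in\Z$, then $c\,\beta'(c)\ne0$, since $|\mu|$ involves all the
$\lambda_i$ while $\lambda_X$ does not for $X\neq0$. So $\ep\beta'(\ep)$ is
invertible on $N^{(c)}$, and $N^{(c)}$ is a sum of copies of $\Delta$. By (i)
and Proposition \ref{weights} we have $1\le c+|\mu|\le d-n$. This means that
$c=-|\lambda|-j$ with $n\le j\le d-1$, so $t-c$ is a factor of $\beta$. The
module $N^{(c)}$ is generated by the graded subspace killed by all the $x_i$.
On this subspace $E=-n$, so $\ep=-w-|\mu|$ is diagonalizable there. Hence
$\ep=c$ on $N^{(c)}$, and $\beta(\ep)$ kills it.
\end{proof}

\begin{thm}\label{twisted}
Let the $\C$-algebra $A$ be an integral domain, and let $\lambda\in A^d$.
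Assume that $\lambda_X+m_X$ is not a positive integer for any flat $X$. Then
$B(\lambda)\neq0$ and
$$\Ann_{\DD_A}(F^\lambda)=\{P\in\DD_A\ :\ B(\lambda)P\in\tI_\lambda\}.$$
If $A$ is a field, then $\Ann_{\DD_A}(F^\lambda)=\tI_\lambda$ and
$M_\lambda\simeq S_A[1/f]F^\lambda$.
\end{thm}
\begin{proof}
A factor $\lambda_X+j$ with $j<m_X$ is nonzero by hypothesis. So
$B(\lambda)\neq0$, and the right hand side kills $F^\lambda$.

Let $K$ be an algebraic closure of the fraction field of $A$. By Proposition
\ref{resol}, $N_\lambda$ embeds in $N=K\otimes_AN_\lambda$. Suppose that
$PF^\lambda=0$. By Proposition \ref{zero}(a), the class of $P$ lies in
$\bigoplus_{c\neq0}N^{(c)}$, where $\ep$ is invertible. By Proposition
\ref{minimal} it is killed by $\beta(\ep)$, in $N$ and hence in $N_\lambda$. So
its image in $M_\lambda=N_\lambda/\ep N_\lambda$ is killed by
$\beta(0)=B(\lambda)$. If $A$ is a field, the isomorphism follows from
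Proposition \ref{zero}(a), because it can be checked over $K$.
\end{proof}

\noindent{\it Remark.-} The hypothesis is the non-resonance condition familiar
from \cite{ESV}, imposed on all flats. It holds for $F^s$ over
$\C[s_1,\dots,s_d]$, and for $f^s$ over $\C[s]$. In the second case the roots
of $B$ are the numbers $-j/m_X$, which lie in the interval $(-1,0)$. It also
holds for $f^a$ whenever $a\in\C$ is not a rational number greater than $-1$.

\begin{thm}\label{dual}
Let $\lambda\in\C^d$, and assume that no $\lambda_X$ is a negative integer.
Then
$$(M_\lambda)^\star\simeq M_{-{\bf 1}-\lambda},\qquad {\bf 1}=(1,\dots,1).$$
If $f$ is reduced, then
$$I^{log}=\DD E+\sum_L\DD\,g_L\partial_L,\qquad
\tI^{log}=\DD(E+d)+\sum_L\DD\,\partial_Lg_L,$$
and $(M^{log})^\star\simeq\widetilde M^{log}\simeq S[1/f]$.
\end{thm}
\begin{proof}
Proposition \ref{zero}(b) applies to $\lambda$, and Proposition \ref{zero}(a)
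applies to $-{\bf 1}-\lambda$. Both modules are therefore isomorphic to
$S[1/f]F^{-\lambda}$.

The derivations $E$ and $g_L\partial_L$ are logarithmic. So
$\tI\subset\tI^{log}\subset\Ann(1/f)=\tI$, and $\tI_0\subset I^{log}$.
Conversely, let $\delta$ be logarithmic. Then $\alpha_i$ divides
$\delta(\alpha_i)$, and $\delta-\sum s_i\,\delta(\alpha_i)/\alpha_i$ kills
$F^s$. By Theorem \ref{twisted}, $B(s)$ times this operator lies in $\tI_s$.
Put $s=0$. Since $B(0)\neq0$, we get $\delta\in\tI_0$. The last assertion is
now the case $\lambda=0$.
\end{proof}

\begin{thm}\label{compar}
Let $\mu\in\C^d$, and assume that no $\mu_X$ is a positive integer. Let
$\Gamma^\bullet_{-|\mu|}$ be the part of $\Gamma^\bullet$ of degree $-|\mu|$,
which is zero if $|\mu|\notin\Z$. Then the inclusion
$$(\Gamma^\bullet_{-|\mu|},\nabla)\lra(\Omega^\bullet[1/f],\nabla)$$
is a quasi-isomorphism.
\end{thm}
\begin{proof}
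Give $\Omega^\bullet[1/f][\xi]$ the same differential and the same action of
$\DD$ as $C^\bullet$. The filtration used in Proposition \ref{resol} shows that
its only cohomology is $S[1/f]F^\lambda$, in degree $n$. The inclusion of
$C^\bullet$ in this complex induces $\psi$. Both complexes are free over
$\C[\xi]$. Putting $\xi=0$, we see that
$\Gamma^\bullet\to\Omega^\bullet[1/f]$ induces $H_\bullet(\partial;\psi)$ in
cohomology. By Proposition \ref{zero}(a), this map restricts to an isomorphism
on the summand $H_\bullet(\partial;N^{(0)})$ of (\ref{deRham}). Since $\ep$
acts on (\ref{deRham}) as $-w-|\mu|$, that summand is the cohomology of
$\Gamma^\bullet_{-|\mu|}$.
\end{proof}

\noindent{\it Remark.-} Every local system of rank one on the complement comes
from such a $\mu$: take the real parts of the $\mu_i$ to be $\le0$. The
corresponding theorem of \cite{Ba} uses the complex of all logarithmic forms,
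and allows slightly more exponents. The advantage of $\Gamma^\bullet$ is that
its generators are explicit, and that the dimensions of its graded parts depend
only on the matroid of the $\alpha_i$. This follows from Proposition
\ref{graded}, since the Hilbert series of $Z_X$ is a matroid invariant
\cite{DP}, \cite{HR}.

\section{Examples beyond the free case.}

\noindent{\bf A non-free arrangement.} Let $f=xyz(x+y)(x+z)(y+z)$. It has three
triple lines and six double lines. Its characteristic polynomial is
$(t-1)(t^2-5t+7)$, which does not split over $\Z$, so the arrangement is not
free. By Theorem \ref{main}, $\Ann(1/f)$ is generated by $E+6$ and the cyclic
permutations of
\begin{itemize}
\item $\partial_z\ z(x+z)(y+z)$,
\item $(\partial_y-\partial_z)\ yz(x+y)(x+z)$,
\item $(\partial_x-\partial_y-\partial_z)\ xyz(y+z)$.
\end{itemize}
By Theorem \ref{dual}, we obtain a presentation of the dual of $S[1/f]$ by
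moving each derivative to the right of its polynomial and replacing $E+6$ by
$E$.

\medskip
\noindent{\bf Moving arrangements.} The surface $xy(x+y)(xz+y)=0$ is treated by
computer in \cite{CU}. Over $z\ne0,1$ it is a family as in Corollary
\ref{family}, with $R=\C[z,1/(z^2-z)]$. The corollary applies equally to a
family of any rank with constant lattice, whether or not its members are free.

\medskip
\noindent{\bf Splines.} Let $a_1,\dots,a_d$ span ${\bf R}^n$ and lie in an open
half-space. The multivariate truncated power $\mathcal T$ is the image of
Lebesgue measure on ${\bf R}_{\geq0}^d$ under $t\mapsto\sum t_ia_i$. Its
Laplace transform is $1/\prod\langle a_i,x\rangle$. The Laplace transform is
injective on $\DD\mathcal T$, and it exchanges coordinates and derivatives up
to sign. So Theorem \ref{main} says that every linear differential equation
with polynomial coefficients satisfied by the distribution $\mathcal T$ is a
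consequence of
$$E\,\mathcal T=(d-n)\,\mathcal T,\qquad
\ell_H\cdot\Big(\prod_{a_i\notin H}\partial_{a_i}\Big)\mathcal T=0 .$$
Here $H=\{\ell_H=0\}$ runs over the hyperplanes spanned by some of the $a_i$.

\medskip
\noindent{\bf A resonant case.} Let $f=x_1x_2(x_1+x_2)\,x_3x_4(x_3+x_4)$. The
operator
$$P=x_1\partial_1+x_2\partial_2-s_1-s_2-s_3$$
kills $F^s$. Every $g_L$ has degree $2$, so the $\theta_v$ kill the generator
$e$ of $\Delta$. If $|\lambda|=-4$, then $E-|\lambda|$ kills $e$ too. On the
other hand, at $s=\lambda$ we have $Pe=-(2+\lambda_1+\lambda_2+\lambda_3)e$.
So $\tI_\lambda\neq\Ann(F^\lambda)$ for general $\lambda$ with $|\lambda|=-4$,
and every polynomial $b(s)$ with $b(s)P\in\tI_s$ is divisible by
$s_1+\dots+s_6+4$. Thus neither the hypothesis on $\lambda$ nor the multiplier
can be omitted from Theorem \ref{twisted}. We do not claim that every factor
of $B$ is needed for every arrangement.

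\end{document}
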